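\documentclass[twocolumn,aps,prl]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\begin{document}

\title{Ekert cryptography on the whole Poincar\'e sphere:
Device-independent key up to a 14\% error rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe a version of Ekert's protocol in which the analyzer settings
cover the Poincar\'e sphere and are kept secret. The eavesdropper is
monitored with a single Bell inequality. We prove that any violation of it
yields a key secure against collective attacks, even with untrusted devices.
For depolarized photon pairs this gives a key at every bit error rate below
14\%, whereas no device-independent protocol that announces the settings of
its projective measurements can work beyond 13.7\%. A one-way version is
secure against general attacks up to 9.78\%, compared with the previous
9.33\%. All bounds are analytic.
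\end{abstract}
\maketitle

Quantum cryptography lets two distant parties create a secret key whose
security rests on physical law \cite{BB84}. In Ekert's scheme \cite{Ekert}
they share entangled pairs and watch for an eavesdropper by testing a Bell
inequality. Naik {\it et al.}\ \cite{Naik} realized this scheme with photons
and showed that several intercept-resend attacks leave a clear mark on the
Bell parameter. Their analyzer settings lay in one plane of the Poincar\'e
sphere, and they suggested that further planes would expose the eavesdropper
more strongly. It has since been proved that a Bell test can protect the key
even when nothing is assumed about the source or the detectors
\cite{Acin07,EAT}. The price of this ``device independence'' is a low
tolerance to noise.

The usual benchmark is the depolarized pair
$v|\phi^+\rangle\langle\phi^+|+(1-v)\mathbb{I}/4$, whose bit error rate
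(BER) is $Q=(1-v)/2$. The first device-independent proof reached $Q=7.1\%$
\cite{Acin07}. Adding noise to the raw key \cite{noise} and choosing the key
basis at random \cite{Schwonnek} raised this to 9.33\% \cite{Tan}, the best
figure we know of against general attacks. Protocols of that form cannot pass
9.57\% \cite{Tan}. Two-way ``advantage distillation'' \cite{Maurer} has been
analyzed against collective attacks, giving 9.1\% \cite{TLR}, with later
improvements \cite{Chernoff}.

All of these protocols announce the measurement settings. Farkas {\it et
al.}\ \cite{Farkas} proved that no such protocol yields any key for
$v\le0.7263$ ($Q\ge13.7\%$), whatever projective measurements and public
discussion are used. With the best local model we know of \cite{Designolle},
their formula gives 13.5\%. They suggested that protocols which withhold
settings, such as that of Ref.~\cite{AGM}, might do better, and left the
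question open. Here we show that they can, by combining secret settings with
the out-of-plane measurements proposed in Ref.~\cite{Naik}. The resulting
thresholds are listed in Table~\ref{tab}.

\begin{table}[b]
\caption{Tolerable BER for depolarized pairs and untrusted devices. The last
three rows are upper limits for projective measurements.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llr}
Protocol & Attacks & BER\\ \hline
One-way, public settings \cite{Tan} & general & 9.33\%\\
One-way, this work & general & 9.78\%\\
Two-way, this work & collective & 14\%\\ \hline
Any of the form in \cite{Tan} & & $\le9.57\%$\\
Any with public settings \cite{Farkas,Designolle} & & $\le13.52\%$\\
Any (local model exists) \cite{Designolle} & & $\le15.63\%$\\
\end{tabular}
\end{ruledtabular}
\end{table}

In our protocol the unit sphere is divided into finitely many cells of
positive area, one for each analyzer setting. In every round Alice draws a
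uniformly random unit vector $\mathbf n$, gives her device the label of its
cell, and obtains $a=\pm1$. Bob independently draws $\mathbf m$ and obtains
$b=\pm1$. We make the standard assumptions: the laboratories do not leak,
local randomness and classical processing are trusted, and the public channel
is authenticated. The devices are described by Hermitian operators
$A(\mathbf n)$ and $B(\mathbf m)$ of norm at most 1, which are the
differences of their two POVM elements. They act on a state
$\rho_{AB\mathcal E}$, where $\mathcal E$ belongs to Eve. All dimensions are
finite but arbitrary. For now we consider collective attacks, in which the
state and operators are the same in each independent round, and Eve may keep
her systems and measure them jointly at the end.

A small random fraction of the rounds is disclosed in order to estimate the
correlations
$E(\mathbf n,\mathbf m)=\langle A(\mathbf n)B(\mathbf m)\rangle$. Let
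$C(\delta)$ be the average of $E$ over all pairs of directions separated by
the angle $\delta$, and let $d\mathbf n$ be the normalized uniform measure.
Our Bell parameter is
\begin{align}
W&=V+\tfrac98\,C(60^\circ),\nonumber\\
V&=3\iint(\mathbf n\cdot\mathbf m)\,E(\mathbf n,\mathbf m)\,
d\mathbf n\,d\mathbf m . \label{W}
\end{align}
Like $C(\delta)$, it is a fixed linear combination of the finitely many
measured correlations. The term $V$ is the functional Bell expression of
Ref.~\cite{Zukowski}. Note that $|V|\le3/2$.

Honest devices measure $\hat{\mathbf n}\cdot\boldsymbol\sigma$ and
$(\hat{\mathbf m}\cdot\boldsymbol\sigma)^T$, where $\hat{\mathbf n}$ and
$\hat{\mathbf m}$ are fixed points of the chosen cells. If the cells have
diameter at most $\eta$, then $E$ is within $2\eta$ of
$v\,\mathbf n\cdot\mathbf m$. Up to errors of order $\eta$,
\begin{equation}
V=v,\qquad C(\delta)=v\cos\delta,\qquad W=\tfrac{25}{16}\,v .
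\label{honest}
\end{equation}

In the remaining rounds the settings are never revealed. Instead Alice
announces a random coordinate axis $i\in\{1,2,3\}$, and the parties privately
generate bits $x,y=\pm1$ with probabilities
\begin{equation}
\Pr(x)=\frac{1+\epsilon\,x\,a\,n_i}{2},\qquad
\Pr(y)=\frac{1+\epsilon\,y\,b\,m_i}{2}, \label{bits}
\end{equation}
where $0<\epsilon<1$ is fixed. They then apply Maurer's repetition code
\cite{Maurer} to blocks of $L$ rounds. Alice picks a secret random sign $c$
and announces $u_j=cx_j$ for $j=1,\dots,L$. Bob publicly accepts the block if
all the products $u_jy_j$ agree, and calls their common value $c'$. Error
correction and privacy amplification on the accepted bits complete the
protocol.

Our main result is the following. {\it Every local model satisfies
$W\le9/8$. Conversely, for every $0<w\le1$ there are $\epsilon$, $L$ and
$R>0$, depending only on $w$, such that the protocol has asymptotic key rate
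at least $R$ against every collective attack with $W\ge9/8+w$.} No separate
condition on the BER is needed. By Eq.~(\ref{honest}), a sufficiently fine
finite set of settings therefore gives a key whenever
\begin{equation}
v>\frac{18}{25}=0.72,\qquad\text{i.e.,}\qquad Q<14\% . \label{threshold}
\end{equation}

We first bound Eve's knowledge. For a Hermitian operator $O$ on $AB$, put
$\widehat O=\Tr_{AB}[O\rho_{AB\mathcal E}]$. The map $O\mapsto\widehat O$ is
positive and sends the identity to Eve's state $\rho$. We restrict her space
to the support of $\rho$ and define the real, symmetric, positive
semidefinite form
\begin{equation}
(O,O')=\Tr\big[\widehat O\,\rho^{-1/2}\,\widehat{O'}\,\rho^{-1/2}\big].
\label{form}
\end{equation}
If $\|O'\|\le1$, then $-\rho\le\widehat{O'}\le\rho$. Hence
$T=\rho^{-1/2}\widehat{O'}\rho^{-1/2}$ has norm at most 1, and
\begin{equation}
(O,O')=\langle O\otimes T\rangle . \label{pgm}
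\end{equation}
The form is thus an ordinary correlation between $O$ and a measurement that
Eve could make, namely her ``pretty good measurement'' for $O'$ \cite{PGM}.

The operators that enter the key are
\begin{equation}
X_i=\int n_iA(\mathbf n)\,d\mathbf n,\qquad
Y_i=\int m_iB(\mathbf m)\,d\mathbf m ,
\end{equation}
each of norm at most $1/2$. In terms of these,
$V=3\sum_i\langle X_iY_i\rangle$. Let $Z_i=(X_i+Y_i)/2$ and
$P(\mathbf n)=[A(\mathbf n)+B(\mathbf n)]/2$. We measure Eve's knowledge by
\begin{align}
K&=3\sum_i(Z_i,Z_i)\nonumber\\
&=3\iint(\mathbf n\cdot\mathbf k)\,
\big(P(\mathbf n),P(\mathbf k)\big)\,d\mathbf n\,d\mathbf k , \label{K}
\end{align}
and claim that for any state and any devices
\begin{equation}
0\le K\le\tfrac98\,[1-C(60^\circ)] . \label{main}
\end{equation}

To prove this, note that real numbers $\alpha,\beta,t\in[-1,1]$ obey
$(\alpha-\beta)t\le|\alpha-\beta|\le1-\alpha\beta$. The same then holds for
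commuting observables of Alice, Bob and Eve. For every observable $T$ of Eve
with $\|T\|\le1$ we therefore have the familiar monogamy relations
\cite{chain}
\begin{align}
\langle[A(\mathbf n)-B(\mathbf m)]\,T\rangle&\le1-E(\mathbf n,\mathbf m),
\nonumber\\
\langle[B(\mathbf n)-A(\mathbf m)]\,T\rangle&\le1-E(\mathbf m,\mathbf n).
\label{triangle}
\end{align}
Take half their sum, with $T$ the observable belonging to
$O'=P(\mathbf k)$ in Eq.~(\ref{pgm}). Place $\mathbf k$, $\mathbf n$,
$\mathbf m$ on a great circle at angles $0$, $\theta$,
$\theta+\delta\le\pi$, and average over all rotations of this triple. If
$\kappa(\theta)$ denotes the average of $(P(\mathbf n),P(\mathbf k))$ over
pairs at angle $\theta$, the result is
\begin{equation}
\kappa(\theta)-\kappa(\theta+\delta)\le1-C(\delta). \label{step}
\end{equation}

The angle between two random directions has density $\frac12\sin\theta$, so
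Eq.~(\ref{K}) reads $K=\frac34\int_0^\pi\kappa(\theta)\sin2\theta\,d\theta$.
Cut the range into three equal parts. For $0\le\theta\le\pi/3$ and $j=0,1,2$,
write $\kappa_j=\kappa(\theta+j\pi/3)$ and $s_j=\sin(2\theta+2j\pi/3)$. Since
$s_0+s_1+s_2=0$,
\begin{equation}
K=\frac34\int_0^{\pi/3}\!\big[s_0(\kappa_0-\kappa_1)
+(-s_2)(\kappa_1-\kappa_2)\big]\,d\theta . \label{fold}
\end{equation}
Both $s_0$ and $-s_2$ are nonnegative on this interval, and each integrates
to $3/4$. By Eq.~(\ref{step}), each difference is at most $1-C(60^\circ)$.
This proves Eq.~(\ref{main}), which we can rewrite as
\begin{equation}
V-K\ge W-\tfrac98 . \label{gap}
\end{equation}

The Bell inequality follows at once. For a local model, give Eve the hidden
variable $\lambda$. Then $(Z_i,Z_i)$ is the mean of
$[X_i(\lambda)+Y_i(\lambda)]^2/4\ge X_i(\lambda)Y_i(\lambda)$, so $K\ge V$
and $W\le9/8$. Constant outputs $a=b=1$ attain this value. In the limit of
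fine cells so does the hemisphere model
$A(\mathbf n)=B(\mathbf n)=\mathrm{sgn}(\mathbf n\cdot\boldsymbol\lambda)$,
which has $K=V=3/4$ and $C(60^\circ)=1/3$. Local correlations give no key, so
the number $9/8$ in our result cannot be lowered. The hemisphere model also
shows why secret settings help. If $\mathbf n$ were announced, Eve would know
$a$ exactly. Without it, $\boldsymbol\lambda$ tells her only the average of
$an_i$ over the sphere.

We now turn the gap (\ref{gap}) into a key. Assume $W\ge9/8+w$, so that
$0\le K\le V-w$, and choose $\epsilon=w/3$. Eve's unnormalized state for the
bit values $x,y$, including the announced axis, is
\begin{equation}
\sigma_{xy}=\frac1{12}\bigoplus_{i=1}^3
\Tr_{AB}\big[(1+\epsilon xX_i)(1+\epsilon yY_i)\rho_{AB\mathcal E}\big].
\end{equation}
The bits agree or disagree with probabilities
$p_\pm=(1\pm\epsilon^2V/9)/2$, so $0.49<p_-<1/2$. With
$\mu=(1-\epsilon/2)^2$ we also have
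\begin{align}
\Delta\equiv\sigma_{++}-\sigma_{--}
&=\frac\epsilon3\bigoplus_i\widehat Z_i,\nonumber\\
\sigma_{++},\ \sigma_{--}&\ge\frac{\mu}{12}\bigoplus_i\rho . \label{lower}
\end{align}

Let $\sigma_{++}$ and $\sigma_{--}$ have eigenvectors $|r\rangle$ and
$|s\rangle$, with eigenvalues $\nu_r$ and $\nu'_s$. Using
$\langle r|\Delta|s\rangle=(\nu_r-\nu'_s)\langle r|s\rangle$, we find
\begin{align}
D&\equiv\Tr\big(\sqrt{\sigma_{++}}-\sqrt{\sigma_{--}}\big)^2
=\sum_{r,s}\frac{|\langle r|\Delta|s\rangle|^2}
{(\sqrt{\nu_r}+\sqrt{\nu'_s})^2}\nonumber\\
&\le\tfrac14\Tr\big[\Delta\,\sigma_{++}^{-1/2}\Delta\,
\sigma_{--}^{-1/2}\big]\le\frac{\epsilon^2K}{9\mu}. \label{D}
\end{align}
The first inequality is that between the arithmetic and geometric means. The
second follows from Eq.~(\ref{lower}), because $t\mapsto t^{-1/2}$ reverses
operator inequalities and $\Tr[\Delta M\Delta N]$ is increasing in each of
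$M,N\ge0$.

Given that a block is accepted with $c'=c$, the sign $c$ is uniform. Eve's
state, including the messages $u_j$, is then $\tau_c^{\otimes L}$, where
$\tau_c=p_+^{-1}\bigoplus_{u=\pm}\sigma_{cu,cu}$. The overlap
$F=\Tr\sqrt{\tau_+}\sqrt{\tau_-}$ satisfies $p_+F=p_+-D$. Moreover
$\mu V-K\ge w-\epsilon V\ge w/2$. Therefore
\begin{equation}
p_+F\ge p_-+\frac{\epsilon^2}{9\mu}(\mu V-K)\ge p_-+\frac{w^3}{162}.
\label{F}
\end{equation}
The condition $F>p_-/p_+$ is the known criterion for advantage distillation
\cite{Chernoff}. We include a short derivation, because we need $L$ and $R$
to be independent of the attack.

Let $t_r$ and $t'_s$ be the eigenvalues of $\tau_+$ and $\tau_-$, now with
eigenvectors $|r\rangle$ and $|s\rangle$ chosen within the blocks labeled by
$u$. Define the distributions $q_+=t_r|\langle r|s\rangle|^2$ and
$q_-=t'_s|\langle r|s\rangle|^2$. Nussbaum and Szko{\l}a \cite{NS} showed
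that any measurement distinguishing the equiprobable states
$\tau_\pm^{\otimes L}$ errs with probability
$p_{\rm err}\ge\frac14\sum\min(q_+^{\otimes L},q_-^{\otimes L})$.

Regard $\ell=\frac12\ln(q_+/q_-)$ as a random variable with distribution
$\sqrt{q_+q_-}/F$. Its mean is zero, since $u\to-u$ exchanges $\tau_+$ and
$\tau_-$. From $\ell^2\le e^\ell+e^{-\ell}-2$, its variance is at most
$2(1-F)/F$, which is below 1 because $F>p_-/p_+>0.96$. For independent copies
$\ell_j$, Jensen's inequality then gives
\begin{equation}
p_{\rm err}\ge\frac{F^L}4\,
\mathbb E\,e^{-|\ell_1+\dots+\ell_L|}\ge\frac{F^L}4\,e^{-\sqrt L}.
\label{perr}
\end{equation}
Eve's conditional entropy about $c$ is at least the min-entropy
$-\log_2(1-p_{\rm err})\ge p_{\rm err}$.

A block is accepted with probability $p_+^L+p_-^L$, and Bob's bit is then
wrong with probability $\xi=p_-^L/(p_+^L+p_-^L)\ge2^{-L-1}$. The asymptotic
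key per accepted block is at least $H(c|\mathrm{Eve})-h(\xi)$, where $h$ is
the binary entropy \cite{DW}. Telling Eve whether $c'=c$ can only lower her
entropy, so $H(c|\mathrm{Eve})\ge(1-\xi)p_{\rm err}$. Also
$h(\xi)\le\xi\log_2(e/\xi)\le(L+3)\xi$. Together with Eqs.~(\ref{F}) and
(\ref{perr}) and $p_-<1/2$, this gives a key per round of at least
\begin{equation}
\frac{p_-^L}{L}\left[\frac{e^{-\sqrt L}}4
\Big(1+\frac{w^3}{81}\Big)^{L}-(L+3)\right]. \label{rate}
\end{equation}
The bracket depends only on $w$ and $L$, and it is positive for large $L$.
Since $p_->0.49$, the main result is proved.

The same method gives a one-way protocol secure against general attacks, in
which the devices are used sequentially but may have arbitrary memory and
need not behave identically. Bob makes each round a test with small
probability $\gamma$, and test rounds proceed as before. Otherwise he picks
an axis $i$, uses the setting whose cell contains that axis, and takes $y=b$.
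He announces the round types and axes after the measurements. Alice always
measures along a random $\mathbf n$, keeps it secret in key rounds, and forms
$x$ by Eq.~(\ref{bits}). There is no repetition code. {\it This protocol has a
positive asymptotic key rate against general attacks, for suitable
$\epsilon$, $\gamma$ and cells, whenever}
\begin{equation}
v>\frac{\sqrt{57}-3}{4\sqrt2}\approx0.8043,
\label{oneway}
\end{equation}
{\it and hence for all $Q\le9.78\%$.}

Here the relevant quantity is $K_A=3\sum_i(X_i,X_i)$. Let $\kappa_A(\theta)$
and $\kappa_B(\theta)$ be the averages of $(A(\mathbf n),A(\mathbf k))$ and
$(B(\mathbf n),A(\mathbf k))$ at angle $\theta$. Use the two relations
(\ref{triangle}) separately, with $T$ belonging to $A(\mathbf k)$. They show
that $\kappa_A(\theta)-\kappa_B(\theta+\frac\pi4)$ and
$\kappa_B(\theta+\frac\pi4)-\kappa_A(\theta+\frac\pi2)$ are each at most
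$1-C(45^\circ)$. Hence
\begin{align}
K_A&=\frac34\int_0^{\pi/2}\!\big[\kappa_A(\theta)
-\kappa_A(\theta+\tfrac\pi2)\big]\sin2\theta\,d\theta\nonumber\\
&\le\tfrac32\,[1-C(45^\circ)] . \label{KA}
\end{align}

For a given axis, Eve's unnormalized states are
$(\rho+x\epsilon\widehat X_i)/2$. Put $\rho_z=\rho+z\epsilon\widehat X_i$ and
$f(z)=\Tr\rho_z\ln\rho_z$ for $|z|\le1$. Her information about $x$ is
\begin{equation}
1-H(x|\mathcal E)=\frac{f(1)+f(-1)-2f(0)}{2\ln2}
\le\frac{\max_zf''(z)}{2\ln2}.
\end{equation}
In an eigenbasis of $\rho_z$, with eigenvalues $\nu_r$,
\begin{align}
f''(z)&=\epsilon^2\sum_{r,s}|\langle r|\widehat X_i|s\rangle|^2\,
\frac{\ln\nu_r-\ln\nu_s}{\nu_r-\nu_s}\nonumber\\
&\le\epsilon^2\,\Tr\big[\widehat X_i\rho_z^{-1/2}\widehat X_i
\rho_z^{-1/2}\big]\le\frac{\epsilon^2(X_i,X_i)}{1-\epsilon/2},
\end{align}
where the quotient means $1/\nu_r$ for equal eigenvalues. We used that the
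logarithmic mean is at least the geometric mean, and then
$\rho_z\ge(1-\epsilon/2)\rho$ as in Eq.~(\ref{D}). Averaging over $i$ and
inserting Eq.~(\ref{KA}), we obtain for every state and all devices
\begin{equation}
H(x|\mathcal E,i)\ge1-\frac{\epsilon^2}{18\ln2}\,
\frac{3\,[1-C(45^\circ)]}{2-\epsilon}. \label{entropy}
\end{equation}

This bound is affine in the test statistics, so entropy accumulation applies
directly \cite{EAT,EATnote}. If the parties abort unless the estimate of
$C(45^\circ)$ is close to its honest value, $N$ rounds provide smooth
min-entropy at least $N$ times the bound (\ref{entropy}), less
$O(\gamma N)+O(\sqrt N)$. With honest devices and fine cells, $x$ and $y$ are
unbiased and $\langle xy\rangle=\epsilon v/3$. Error correction thus costs
$h(\frac12-\frac{\epsilon v}6)\le1-\epsilon^2v^2/(18\ln2)$ bits per round,
and its success is verified by hashing. As $N\to\infty$ and then
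$\gamma,\eta\to0$, the key rate is at least
\begin{equation}
\frac{\epsilon^2}{18\ln2}\left[v^2-\frac{3\,(1-v/\sqrt2)}{2-\epsilon}\right].
\end{equation}
This is positive for small $\epsilon$ whenever $v^2>\frac32(1-v/\sqrt2)$,
which is Eq.~(\ref{oneway}).

It is instructive to return to the attacks of Ref.~\cite{Naik}, whose effect
on the Bell parameter depended on the plane of Eve's basis. Suppose that she
makes a projective or nondemolition polarization measurement on one photon of
each ideal pair. Then
$E=(\mathbf n\cdot\boldsymbol\chi)(\mathbf m\cdot\boldsymbol\chi)$ for some
unit vector $\boldsymbol\chi$, and $W$ falls from $25/16$ to $25/48$
{\it whatever} basis she uses. If she attacks only a fraction of the pairs,
Alice and Bob can still certify a key as long as that fraction is below 42\%.
They need not assume that this was her strategy.

In summary, secret settings spread over the Poincar\'e sphere allow Ekert's
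protocol to work with untrusted devices up to a BER of 14\%. This includes a
range of noise in which every protocol with announced projective measurements
is insecure. These are results on thresholds. The rate guaranteed by
Eq.~(\ref{rate}) is far too small for practical use, and the number of
settings that our argument needs grows as the threshold is approached. The
14\% figure is proved for collective attacks only; we have not attempted to
combine it with recent methods for devices with memory \cite{memory}. Nor do
we claim that it is optimal. Since the correlations become local by
$Q=15.63\%$ \cite{Designolle}, at most about 1.6 percentage points remain to
be gained with projective measurements on single pairs.

\begin{thebibliography}{99}

\bibitem{BB84} C. H. Bennett and G. Brassard, in {\it Proc.\ IEEE Int.\
Conf.\ on Computers, Systems and Signal Processing} (Bangalore, 1984),
p.~175.

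\bibitem{Ekert} A. K. Ekert, Phys.\ Rev.\ Lett.\ {\bf 67}, 661 (1991).

\bibitem{Naik} D. S. Naik, C. G. Peterson, A. G. White, A. J. Berglund, and
P. G. Kwiat, Phys.\ Rev.\ Lett.\ {\bf 84}, 4733 (2000).

\bibitem{Acin07} A. Ac\'in, N. Brunner, N. Gisin, S. Massar, S. Pironio, and
V. Scarani, Phys.\ Rev.\ Lett.\ {\bf 98}, 230501 (2007).

\bibitem{EAT} F. Dupuis, O. Fawzi, and R. Renner, Commun.\ Math.\ Phys.\
{\bf 379}, 867 (2020); R. Arnon-Friedman, R. Renner, and T. Vidick,
arXiv:1607.01797.

\bibitem{noise} B. Kraus, N. Gisin, and R. Renner, Phys.\ Rev.\ Lett.\
{\bf 95}, 080501 (2005); M. Ho {\it et al.}, arXiv:2005.13015.

\bibitem{Schwonnek} R. Schwonnek {\it et al.}, arXiv:2005.02691.

\bibitem{Tan} E. Y.-Z. Tan, P. Sekatski, J.-D. Bancal, R. Schwonnek,
R. Renner, N. Sangouard, and C. C.-W. Lim, arXiv:2012.08714.

\bibitem{Maurer} U. M. Maurer, IEEE Trans.\ Inf.\ Theory {\bf 39}, 733
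(1993).

\bibitem{TLR} E. Y.-Z. Tan, C. C.-W. Lim, and R. Renner, Phys.\ Rev.\ Lett.\
{\bf 124}, 020502 (2020).

\bibitem{Chernoff} M. Stasiuk, N. L\"utkenhaus, and E. Y.-Z. Tan,
arXiv:2212.06975; T. A. Hahn, E. Y.-Z. Tan, and P. Brown, arXiv:2408.12313.

\bibitem{Farkas} M. Farkas, M. Balanz\'o-Juand\'o, K. {\L}ukanowski,
J. Ko{\l}ody\'nski, and A. Ac\'in, Phys.\ Rev.\ Lett.\ {\bf 127}, 050503
(2021). They exclude a key for $v\le(1+v_L)/(3-v_L)$, where $v_L$ is any
visibility at which the state is local under projective measurements. Their
attack is a special case of the collective attacks considered here.

\bibitem{Designolle} S. Designolle, G. Iommazzo, M. Besan\c{c}on, S. Knebel,
P. Gel{\ss}, and S. Pokutta, arXiv:2302.04721, who obtain $v_L=0.6875$.

\bibitem{AGM} A. Ac\'in, N. Gisin, and L. Masanes, Phys.\ Rev.\ Lett.\
{\bf 97}, 120405 (2006); V. Scarani {\it et al.}, Phys.\ Rev.\ A {\bf 74},
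042339 (2006). These works keep one party's setting secret, and the second
combines this with added noise and advantage distillation, against individual
no-signaling attacks. Secret settings are also used by R. Rahaman,
M. G. Parker, P. Mironowicz, and M. Paw{\l}owski, arXiv:1308.6447.

\bibitem{Zukowski} M. \.Zukowski, Phys.\ Lett.\ A {\bf 177}, 290 (1993);
D. Kaszlikowski and M. \.Zukowski, Phys.\ Rev.\ A {\bf 61}, 022114 (2000).

\bibitem{PGM} P. Hausladen and W. K. Wootters, J. Mod.\ Opt.\ {\bf 41}, 2385
(1994).

\bibitem{chain} Chains of such relations underlie the protocol of J. Barrett,
L. Hardy, and A. Kent, Phys.\ Rev.\ Lett.\ {\bf 95}, 010503 (2005). Bell
inequalities for correlations averaged over the sphere at a fixed angle were
studied by A. Kent and D. Pital\'ua-Garc\'ia, Phys.\ Rev.\ A {\bf 90}, 062124
(2014).

\bibitem{NS} M. Nussbaum and A. Szko{\l}a, Ann.\ Statist.\ {\bf 37}, 1040
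(2009).

\bibitem{DW} I. Devetak and A. Winter, Proc.\ R. Soc.\ A {\bf 461}, 207
(2005).

\bibitem{EATnote} We use the theorem in the following form. Each of $N$
sequential rounds produces an output $O$ and public data $I$ from finite
alphabets, with $I$ independent of the past. Suppose that for every input
state $H(O|I,\mathcal E)$ is at least a fixed affine function $g$ of the
distribution of a test record computed from $O$ and $I$. Then, conditioned on
accepting, the smooth min-entropy of all outputs given all public data and
Eve's system is at least $Ng_0-O(\sqrt N)$. Here $g_0$ is the minimum of $g$
on the accepted frequencies, and the constant depends only on $g$, the
alphabets, the smoothing parameter and the acceptance probability. We take
$O=x$ in key rounds and $O=(a,b)$ in test rounds. The data $I$ consist of the
round type and either the axis or the two test settings, and $g$ is
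$1-\gamma$ times the bound (\ref{entropy}). The parties abort if there are
more than $2\gamma N$ test rounds, so disclosing the test outputs costs at
most $4\gamma N$ bits.

\bibitem{memory} {\it Device-independent quantum key distribution secure
against memory effects}, arXiv:2612.45487.

\end{thebibliography}
\end{document}
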